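\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\LWX}{\mathsf{CLWX}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\half}{\tfrac12}

\begin{document}
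\title{Semisimple singularities of QP-structures,\\ Courant algebroids and $\LWX$ $2$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{{\it Keywords}: QP-structure, Courant algebroid, $\LWX$ $2$-algebroid, Leibniz algebroid, Levi decomposition, linearization, normal form}

\begin{abstract}
We study QP-structures near points with semisimple isotropy. We prove a Levi theorem for QP-manifolds of every degree, and use it to obtain normal forms in degrees $2$ and $3$. Near such a point, a Courant algebroid is a transformation Courant algebroid with a variable metric, and its singularity is a product of spaces of square matrices. For compact isotropy the only singularity is $\so(4)$ acting on $\R^4$. The variable metric is an invariant, and it is the only obstruction to linearization. A $\LWX$ $2$-algebroid is a transformation $\LWX$ $2$-algebroid with a variable differential. The results hold for all semisimple isotropy algebras in the real analytic and holomorphic settings, and for compact ones in the smooth setting.
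\end{abstract}

\tableofcontents

\section{Introduction}

We start from three questions.
\begin{itemize}
\item By Conn's theorem, a QP-structure of degree $1$ is linear near a zero with compact semisimple isotropy. What takes the place of this theorem in higher degrees?
\item Which singularities can a Courant algebroid have?
\item Actions of quadratic Lie algebras and quadratic Lie $2$-algebras produce Courant algebroids and $\LWX$ $2$-algebroids. To what extent are these examples the local models?
\end{itemize}
We answer them at points where the isotropy Lie algebra is semisimple.

QP-manifolds are the targets of the AKSZ sigma models \cite{AKSZ}. In degree $1$ they are Poisson manifolds, and in degree $2$ they are Courant algebroids \cite{LWX,Roy}. Degree $3$ was studied by Ikeda and Uchino \cite{IU} and by Liu and Sheng \cite{LS}, who described it by $\LWX$ $2$-algebroids. Li-Bland and Meinrenken \cite{LBM} constructed transformation Courant algebroids, whose anchors are in general singular, and \cite{LS} contains the corresponding construction in degree $3$.

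In degree $1$ the local theory is classical. Weinstein's splitting theorem \cite{We} reduces it to the zeros of the Poisson structure. Conn proved linearizability at a zero with semisimple isotropy in the analytic case \cite{Co1}, and with compact semisimple isotropy in the smooth case \cite{Co2}. Zung \cite{Zu} and Monnier and Zung \cite{MZ} extended these results to Levi decompositions of Poisson structures and Lie algebroids. In degree $2$, regular Courant algebroids were classified by Chen, Sti\'enon and Xu \cite{CSX}, and the splitting theorem is due to Bursztyn, Lima and Meinrenken \cite{BLM}. Lima \cite{Li} recently studied linearization at singular points of Courant and Loday algebroids and gave a criterion in terms of Euler-like derivations. We know of no counterpart of Conn's theorems in any degree $n\geq2$. The results for Lie algebroids do not apply: the derived bracket is not skew-symmetric, and near a singular point its Lie algebra quotient does not come from a vector bundle.

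In this paper, we first prove a Levi theorem for Leibniz algebroids (Theorem \ref{thm:levi}). It implies that on a QP-manifold of any degree, a semisimple subalgebra of the isotropy algebra lifts to an exact subalgebra for the derived bracket and acts linearly on the base (Theorem \ref{thm:QP}). In the smooth setting the subalgebra is assumed to be compact. The proof is a Nash--Moser iteration, as in \cite{Co2,MZ}, but the cohomological equations are replaced by a short averaging argument. This allows us to treat the smooth, real analytic and holomorphic settings at once.

In degree $2$ the outcome is very different from the Poisson case, where every semisimple Lie algebra produces a singularity. A Courant algebroid with semisimple isotropy is locally a transformation Courant algebroid with a variable metric, and the representations that occur form a short list (Theorem \ref{thm:courant}). Over $\C$, they are sums of a trivial representation and of blocks $\Mat_m(\C)$, each with its own copy of $\fsl_m\oplus\fsl_m$. For compact isotropy the only block is $\R^4$ with $\so(4)$. On the other hand, Conn's statement fails. The variable metric is an invariant, and the Courant algebroid is linearizable exactly when this metric is constant (Theorem \ref{thm:level}).

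In degree $3$ every representation occurs. We show that the $3$-form $\Omega$ of a $\LWX$ $2$-algebroid can be removed near a point with semisimple isotropy. What remains is the transformation $\LWX$ $2$-algebroid of \cite{LS}, with a differential $\partial$ that depends on the point (Theorem \ref{thm:clwx}).

Two matters are left open. In degrees $n\geq4$ we prove the Levi theorem but give no complete normal form. In the smooth setting we show that the normal form in degree $2$ can fail for the block $\Mat_2(\R)$, and we do not decide the other noncompact blocks.

The sections are arranged as follows. Section 2 collects what we need about QP-manifolds and Leibniz algebroids. Section 3 proves the Levi theorem. Section 4 classifies the linear transformation Courant algebroids of semisimple Lie algebras. Sections 5 and 6 establish the normal forms in degrees $2$ and $3$.

\section{Preliminaries}

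We work in one of three settings: smooth, real analytic or holomorphic. The ground field is $\K=\R$ or $\C$, and all statements concern germs. A Lie algebra is called {\bf admissible} if it is semisimple and, in the smooth setting, also compact.

\subsection{QP-manifolds and their isotropy algebras}

Let $(\cM,Q)$ be an NQ-manifold with base $M$. Write $C^k$ for the functions of degree $k$. They are the sections of a vector bundle over $M$, and we define $E$ by $C^1=\Gamma(E^*)$. The anchor $\rho:E\to TM$ is given by $\rho^*df=Qf$. Let $\partial$ be the bundle map into $E$ that is dual to $Q:C^1\to C^2/(C^1\cdot C^1)$. The {\bf isotropy Lie algebra} and the {\bf normal space} at $x\in M$ are
$$
\g_x=\ker\rho_x/\im\partial_x,\qquad V_x=T_xM/\im\rho_x .
$$
The bracket of $\g_x$ is induced by the derived bracket $[[Q,u],v]$ of vector fields of degree $-1$, and $\g_x$ acts on $V_x$.

A {\bf QP-manifold} of degree $n$ is an N-manifold with a symplectic form of degree $n$ and a function $\Theta\in C^{n+1}$ such that $\{\Theta,\Theta\}=0$. Put $Q=\{\Theta,\cdot\}$. We use the signs of \cite{LS}, so that the functions form a differential graded Lie algebra in which $C^k$ has degree $k-n$. Let $n\geq2$. For $u,v\in C^{n-1}$ and $f\in C^0$ put
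$$
u\diamond v=\{Qu,v\},\qquad \rho(u)f=\{Qu,f\}=\{u,Qf\}.
$$
The bracket with $C^1$ maps $C^{n-1}$ onto $\Gamma(E)$, and $\rho(u)$ is the anchor of the image of $u$. We have
\begin{align}
u\diamond(v\diamond w)&=(u\diamond v)\diamond w+v\diamond(u\diamond w),\label{eq:leib}\\
u\diamond(fv)&=f\,u\diamond v+(\rho(u)f)\,v,\label{eq:rule}\\
u\diamond v+v\diamond u&=Q\{u,v\}.\label{eq:sym}
\end{align}

For $n=2$ this is the Courant algebroid $(E,S,\rho,\diamond)$ with metric $S=\{\cdot,\cdot\}$ \cite{Roy}. Here $Qf=\rho^*df$, $\partial=\rho^*$ and $\rho\rho^*=0$, and $\g_x$ is a quadratic Lie algebra. We recall that for a $1$-form $\alpha$,
\begin{equation}\label{eq:forms}
u\diamond\rho^*\alpha=\rho^*(\mathcal L_{\rho(u)}\alpha),\qquad \rho^*\alpha\diamond u=-\rho^*(\iota_{\rho(u)}d\alpha).
\end{equation}

For $n=3$ we may identify $\cM$ with $T^*[3]E[1]$. The components of $\Theta$ are then the data $(\partial,\rho,\diamond,\Omega)$ of a $\LWX$ $2$-algebroid on $E^*[1]\oplus E$ \cite{LS}. A different identification may change $\diamond$ and $\Omega$. By an isomorphism we always mean an isomorphism of QP-manifolds.

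We use the usual step in the proof of Darboux's theorem. If homogeneous functions $z_1,\dots,z_k$ have a constant invertible matrix of brackets, then $\cM$ is locally the product of the linear symplectic graded manifold with coordinates $z_i$ and a symplectic graded manifold whose functions are those commuting with all $z_i$. If the span of the $z_i$ is stable under $Q$, this is a product of QP-manifolds. For $n=2$ the following lemma is the splitting theorem of \cite{BLM}.

\begin{lem}\label{lem:split}
Near $x$, a QP-manifold of degree $n\geq2$ is a product $T^*[n]T[1]\K^k\times\cM'$, where the anchor of $\cM'$ vanishes at $x$. For $n=3$ one can also split off copies of $T^*[3]\K[1]$, each with a function $\Theta$ that is a nonzero quadratic form in the momentum, so that $\partial$ vanishes at $x$ on the remaining factor. The pair $(\g_x,V_x)$ is unchanged.
\end{lem}
\pf If $\rho_x\neq0$, choose $f\in C^0$ and $u\in C^{n-1}$ with $\{u,Qf\}=1$. Put $m=\{u,u\}$. The Jacobi identity gives $\{u,m\}=\{Qf,m\}=0$, and we also have $\{Qf,Qf\}=\{m,m\}=0$. Replacing $u$ by $u-\half(Qf)m$, we get $\{u,u\}=0$ and keep $\{u,Qf\}=1$. Applying $Q$ to these two equations shows that the only nonzero brackets among $f,Qf,u,Qu$ are $\{u,Qf\}=\{Qu,f\}=1$. So these functions split off a factor $T^*[n]T[1]\K$, and we repeat.

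If $n=3$ and $\partial_x\neq0$, there is $\alpha\in C^1$ with $\{Q\alpha,\alpha\}(x)\neq0$, because this form is symmetric. After multiplying $\alpha$ by a function, $\{Q\alpha,\alpha\}=\pm1$. Then $\{Q\alpha,Q\alpha\}=0$, so $\alpha$ and $Q\alpha$ split off a factor of the second kind. Both kinds of factors have zero isotropy algebra and zero normal space. \qed

\subsection{Leibniz algebroids}

\begin{defi}
A {\bf Leibniz algebroid} is a vector bundle $F\to M$ with a bundle map $\rho:F\to TM$ and a bracket $\diamond$ on sections that satisfies \eqref{eq:leib} and \eqref{eq:rule} and is a differential operator of order at most one in the first argument. A point $x$ is {\bf fixed} if $\rho_x=0$ and $(u\diamond v)(x)$ depends only on $u(x)$ and $v(x)$.
\end{defi}

The anchor preserves brackets, by \eqref{eq:leib} and \eqref{eq:rule}. At a fixed point $x$, the fibre $W=F_x$ is a Leibniz algebra. It acts on $V=T_xM$ by the rule that $\rho(u)$ has linear part $v\mapsto-u(x)\cdot v$. For $a\in W$ we define an operator on the sections of the bundle $V\times W\to V$ by
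$$
(\Lambda_au)(v)=a\diamond u(v)-d_vu(a\cdot v),
$$
where $\diamond$ is the bracket of $W$.

\begin{ex}\label{ex:leib}{\rm
The functions $C^{n-1}$ on a QP-manifold of degree $n\geq2$ form a Leibniz algebroid. So do the vector fields of degree $-1$ on an NQ-manifold, with the bracket $[[Q,u],v]$. In both cases $(fu)\diamond v-f(u\diamond v)$ is the sum of a term proportional to $\rho(v)f$ and a term proportional to $Qf$. Hence every zero $x$ of the anchor is a fixed point. The natural map $F_x\to\g_x$ is a surjective homomorphism.}
\end{ex}

\section{The Levi theorem}

In this section, we prove the following theorem and apply it to QP-manifolds.

\begin{thm}\label{thm:levi}
Let $x$ be a fixed point of a Leibniz algebroid $F$, and let $\s\subset W=F_x$ be an admissible Lie subalgebra. Near $x$ there is an isomorphism of vector bundles $F\cong V\times W$, sending $x$ to $0$ and equal to the identity on $F_x$, such that
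$$
a\diamond u=\Lambda_au
$$
for every section $u$ and every $a\in\s$, regarded as a constant section. In particular, these constant sections form a Lie algebra isomorphic to $\s$, and their anchors are linear vector fields.
\end{thm}

For Lie algebroids this is the theorem of \cite{Zu,MZ}.

\subsection{An approximate solution by averaging}

In the smooth setting put $\fk=\s$. In the holomorphic setting let $\fk$ be a compact real form of $\s$. In the real analytic setting we complexify $F$, $V$, $W$ and $\s$, and take a compact real form $\fk$ that is stable under conjugation. Let $K$ be the simply connected compact group of $\fk$. Choose inner products on $V$ and $W$ that are invariant under $K$, and under conjugation when there is one. Let $B_r\subset V$ be the closed ball of radius $r\in[1,2]$. Functions on $B_r$ are smooth, and in the two analytic settings they are also holomorphic.

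We consider three spaces:
\begin{itemize}
\item $\cS$, the $W$-valued functions on $B_r$;
\item $\cD$, the operators on $\cS$ that are sums of a vector field and an $\mathrm{End}(W)$-valued function;
\item $\cB$, the maps $L:\cS\to\cD$ of the form $L_u=\rho(u)+B(u)+\sum_iA^i(\partial_iu)$, where $\rho$, $B$, $A^i$ are functions with values in $\mathrm{Hom}(W,V)$, respectively $\mathrm{Hom}(W,\mathrm{End}\,W)$.
\end{itemize}
Each consists of functions on $B_r$ with values in a finite-dimensional $K$-module. So $K$ acts on it, isometrically for suitable $C^k$ norms $|\cdot|_k$. A bar denotes the average over $K$.

The Lie algebra $\cD$ acts on $\cB$ by
$$
(D\cdot L)_u=[D,L_u]-L_{Du}.
$$
The second derivatives of $u$ cancel, and the coefficients of $D\cdot L$ are bilinear in the $1$-jets of $D$ and $L$. Thus
\begin{equation}\label{eq:bil}
|D\cdot L|_k\leq C\,|D|_{k+1}|L|_{k+1}.
\end{equation}
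The actions of $K$ are generated by the operators $\Lambda_a\in\cD$.

A Leibniz algebroid structure on $B_r\times W$ is an element $L\in\cB$, namely $L_u=u\diamond\cdot$, such that
\begin{equation}\label{eq:jac}
L_u\cdot L=0\qquad\text{for all }u\in\cS .
\end{equation}
Define the {\bf error} $c\in\mathrm{Hom}(\s,\cD)$ of $L$, and a map $T:\cD\to\mathrm{Hom}(\s,\cD)$, by
$$
c_a=L_a-\Lambda_a,\qquad T(Z)_a=(Z\cdot L)_a .
$$
Our aim is to make $c$ vanish, and $T(Z)$ is the variation of $c$ under the flow of $Z$.

\begin{lem}\label{lem:avg}
Suppose that $L$ satisfies \eqref{eq:jac}. There is $Z\in\cD$ such that
$$
|Z|_k\leq C_k|c|_k\quad\text{for all }k,\qquad |c+T(Z)|_0\leq C(1+|L|_2)\,|c|_2^2 .
$$
The constants do not depend on $L$ or $r$. If $c(0)=0$ then $Z(0)=0$. In the real analytic setting, $Z$ can be chosen real when $L$ is real.
\end{lem}
\pf We write $\approx$ for equality up to a term whose $C^0$ norm is at most $C(1+|L|_2)|c|_2^2$.

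Choose a bounded Borel map $g\mapsto a(g)$ from $K$ to $\fk$ with $\exp a(g)=g$, and put $g_\tau=\exp(\tau a(g))$. By \eqref{eq:jac} we have $\Lambda_a\cdot L=-c_a\cdot L$. Therefore
\begin{equation}\label{eq:gL}
gL-L=-\int_0^1(g_\tau c_{a(g)})\cdot(g_\tau L)\,d\tau ,
\end{equation}
and \eqref{eq:bil} gives
\begin{equation}\label{eq:almost}
|gL-L|_1\leq C|c|_2|L|_2\qquad\text{for all }g\in K .
\end{equation}
Put
$$
Y=\int_K\int_0^1g_\tau c_{a(g)}\,d\tau\,dg\in\cD .
$$
Integrate \eqref{eq:gL} over $K$ and use \eqref{eq:almost} to replace $g_\tau L$ by $L$. We obtain $\bar L\approx L-Y\cdot L$. The inclusion $\s\to\cS$ is equivariant, so evaluation on $\s$ gives
\begin{equation}\label{eq:step1}
c-T(Y)\approx\bar c .
\end{equation}

It remains to remove the equivariant part $\bar c$. For $a,b\in\s$, the identity $[L_a,L_b]=L_{L_ab}$ reads
$$
[\Lambda_a,c_b]-[\Lambda_b,c_a]+[c_a,c_b]=c_{[a,b]}+L_{c_ab}.
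$$
Average it as an identity in $\mathrm{Hom}(\s\otimes\s,\cD)$. We have $[\Lambda_a,\bar c_b]=\bar c_{[a,b]}$ and $[c_a,c_b]\approx0$. By \eqref{eq:almost}, the average of the last term is $\approx L_{\bar c_ab}$. Hence
\begin{equation}\label{eq:step2}
\bar c_{[a,b]}\approx L_{\bar c_ab}.
\end{equation}
Let $y_i,y^i$ be dual bases of $\s$ for the Killing form, so that $\sum_i[[a,y_i],y^i]=a$. Let $\mathrm{pr}:W\to\s$ be an equivariant projection. Define an $\mathrm{End}(W)$-valued function $A$ by
$$
Aw=\sum_i\bar c_{[\mathrm{pr}\,w,\,y_i]}\,y^i .
$$
It is a $K$-invariant element of $\cD$, so $[A,\Lambda_a]=0$. By \eqref{eq:step2},
$$
T(A)_a=[A,c_a]-L_{Aa}\approx-\bar c_a .
$$
Together with \eqref{eq:step1}, this shows that $Z=A-Y$ satisfies $c+T(Z)\approx0$. The bounds on $|Z|_k$ and the assertion about $Z(0)$ are clear from the formulas. If $L$ is real, the conjugate of $Z$ satisfies the same estimates, and we replace $Z$ by its real part. \qed

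\subsection{The iteration}

We recall some standard estimates (see \cite{Ha,MZ}). Their constants are uniform for $r\in[1,2]$. First,
\begin{equation}\label{eq:interp}
|f|_j\leq C\,|f|_0^{1-j/k}|f|_k^{j/k},\qquad 0\leq j\leq k .
\end{equation}
Next, let $Z\in\cD$ satisfy $|Z|_1\leq\varepsilon\leq1$ on $B_r$. For $0\leq s\leq1$, the operator $e^{sZ}$ is the pull-back along a bundle embedding $\psi_s:B_{r-\varepsilon}\times W\to B_r\times W$. The pull-back $e^{sZ}\cdot L$ of any $L\in\cB$ involves only the $1$-jet of $\psi_s$, and
\begin{equation}\label{eq:flow}
|\psi_s-\mathrm{id}|_k\leq C_k|Z|_k,\qquad |e^{sZ}\cdot L|_k\leq C_k\big(|L|_k+|Z|_{k+1}|L|_0\big).
\end{equation}
Its derivative in $s$ is $e^{sZ}\cdot(Z\cdot L)$.

Finally, choose a smooth radial function $\chi$ on $V$, supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,20$. For $t\geq1$ put $\chi_t(v)=t^{\dim_\R V}\chi(tv)$ and
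$$
S_tf=\chi_t*f+f(0)-(\chi_t*f)(0).
$$
If $f$ is defined on $B_r$, then $S_tf$ is defined on $B_{r-1/t}$ and has the same value at $0$. It satisfies
\begin{equation}\label{eq:smooth}
|S_tf|_k\leq C_k|f|_k,\qquad|S_tf|_{k+1}\leq C_k\,t\,|f|_k,\qquad|f-S_tf|_1\leq Ct^{-20}|f|_{21}.
\end{equation}
If $f$ is holomorphic, then $S_tf=f$ by the mean value property. So the construction below stays within the holomorphic, respectively real analytic, setting.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:levi}.}\ Choose coordinates centred at $x$ and a trivialization of $F$. Since $x$ is fixed, $\rho(0)=0$ and $A^i(0)=0$. The pull-back of $L$ under $v\mapsto\lambda v$ has coefficients
$$
\lambda^{-1}\rho(\lambda v),\qquad B(\lambda v),\qquad\lambda^{-1}A^i(\lambda v).
$$
As $\lambda\to0$ they converge in $C^\infty(B_2)$, and the error tends to zero. Fix $N$ such that $|L|_{21}\leq N-1$ for all small $\lambda$. Let $t_0$ be a large number, depending on $N$, and put
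$$
t_{m+1}=t_m^{3/2},\qquad r_0=2,\qquad r_{m+1}=r_m-2/t_m .
$$
We assume $\sum_m1/t_m\leq\half$ and $t_0^3\geq N$. Choose $\lambda$ so small that the error of the rescaled structure $L^0$ has $C^0$ norm at most $t_0^{-4}$.

We construct structures $L^m$ on $B_{r_m}\times W$, with errors $c^m$, such that
\begin{equation}\label{eq:ind}
|c^m|_0\leq t_m^{-4},\qquad1+|L^m|_{21}\leq t_m^3,\qquad|L^m|_2\leq N-1+\sum_{i<m}t_i^{-1}.
\end{equation}
Moreover, $0$ will be a fixed point of $L^m$ with the original bracket on $W$, so that $c^m(0)=0$. All this holds for $m=0$.

Assume it for $m$ and drop the index. Let $Z$ be given by Lemma \ref{lem:avg} and put
$$
Z'=S_tZ,\qquad L'=e^{Z'}\cdot L .
$$
In the following estimates the constants depend on $N$, but not on $m$ or $t_0$. Since $|c|_k\leq C_k(1+|L|_k)$, the inequalities \eqref{eq:interp} and \eqref{eq:ind} give
$$
|c|_j\leq Ct^{-4+j/3}\quad(0\leq j\leq21),\qquad|L|_3\leq Ct^{1/2}.
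$$
In particular $|Z'|_3\leq Ct^{-3}\leq1/t$, and $L'$ is defined on $B_{r-2/t}$. By Taylor's formula,
$$
L'=L+Z'\cdot L+\int_0^1(1-s)\,e^{sZ'}\cdot\big(Z'\cdot(Z'\cdot L)\big)\,ds .
$$
Using Lemma \ref{lem:avg}, \eqref{eq:bil}, \eqref{eq:flow} and \eqref{eq:smooth}, we find for the new error
$$
|c'|_0\leq|c+T(Z)|_0+C|Z-Z'|_1+C|Z'|_2^2\leq C\big(t^{-20/3}+t^{-17}\big)\leq t^{-6}.
$$
Next, \eqref{eq:flow} and \eqref{eq:smooth} give
\begin{equation}\label{eq:growth}
1+|L'|_k\leq C_k\,t\,(1+|L|_k)\qquad\text{for every }k .
\end{equation}
For $k=21$ the right-hand side is at most $Ct^4\leq t^{9/2}$. Also
$$
|L'-L|_2\leq C|Z'|_3|L|_3\leq Ct^{-5/2}\leq t^{-1}.
$$
Thus $L^{m+1}=L'$ satisfies \eqref{eq:ind} if $t_0$ is large. Since $Z'(0)=0$, the flow of $Z'$ fixes $0$ and is the identity on the fibre over $0$. This completes the induction.

By \eqref{eq:growth}, for every $k$ there is a constant $C_k$ with $1+|L^m|_k\leq C_kt_m^3$ for all $m$. Taking $k=7j$ in \eqref{eq:interp}, we get $|c^m|_j\leq C_jt_m^{-3}$ for every $j$. So the bundle embedding $\psi^m$ used in step $m$ satisfies
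$$
\sum_m|\psi^m-\mathrm{id}|_j<\infty\qquad\text{for every }j,
$$
and the sum is small for $j=1$. Hence $\psi^0\circ\cdots\circ\psi^m$ converges in $C^\infty$ on $B_1\times W$ to a bundle embedding $\Psi$, which is the identity on the fibre over $0$. The error of $\Psi^*L^0$ is $\lim c^m=0$. \qed

\subsection{QP-manifolds of arbitrary degree}

\begin{thm}\label{thm:QP}
Let $x$ be a point of a QP-manifold of degree $n\geq2$, and let $\s\subset\g_x$ be an admissible subalgebra. Near $x$ there is a linear map $e:\s\to C^{n-1}$, lifting the inclusion of $\s$, such that
$$
\{\{\Theta,e_a\},e_b\}=e_{[a,b]}.
$$
The Hamiltonians $\{\Theta,e_a\}$ generate an action of $\s$ that preserves the QP-structure, and the induced action on the base is linear in suitable coordinates.

At a zero of the anchor of any NQ-manifold, the same holds with vector fields $\iota_a$ of degree $-1$ satisfying $[[Q,\iota_a],\iota_b]=\iota_{[a,b]}$.
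\end{thm}
\pf By Lemma \ref{lem:split} we may assume $\rho_x=0$. Let $F$ be the Leibniz algebroid of Example \ref{ex:leib}. A finite-dimensional Leibniz algebra in characteristic zero is the sum of its solvable radical and a semisimple Lie subalgebra \cite{Ba}. Apply this to the preimage of $\s$ in $F_x$. The semisimple subalgebra maps onto $\s$, so one of its ideals maps isomorphically onto $\s$. Theorem \ref{thm:levi} applied to this ideal gives $e$ and the linear coordinates. Applying $Q$ to $\{Qe_a,e_b\}=e_{[a,b]}$ gives $\{Qe_a,Qe_b\}=Qe_{[a,b]}$, and $\{Qe_a,\Theta\}=0$ because $Q^2=0$. The argument for NQ-manifolds is identical. \qed

\section{Linear transformation Courant algebroids}

In this section, we define the local models in degree $2$ and list them. Let $V$ be a representation of a semisimple Lie algebra $\g$, and let $\rho(a)$ be the vector field $v\mapsto-a\cdot v$.

\begin{defi}
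A {\bf level} on $(\g,V)$ is a germ at $0$ of a map $v\mapsto\kappa_v$, from $V$ to the nondegenerate invariant symmetric bilinear forms on $\g$, that is constant along orbits and satisfies
\begin{equation}\label{eq:coiso}
\sum_{i,j}\kappa_v^{ij}\,(a_i\cdot v)\otimes(a_j\cdot v)=0 .
\end{equation}
Here $a_i$ is a basis of $\g$ and $\kappa_v^{ij}$ is the inverse matrix of $\kappa_v$.
\end{defi}

Equation \eqref{eq:coiso} says that $\rho\rho^*=0$, or equivalently that the stabilizers are coisotropic. Given a level, equip $V\times\g$ with the metric $\kappa$, the anchor $\rho$ and the bracket
$$
u\diamond u'=[u,u']+\rho(u)u'-\rho(u')u+\rho^*\kappa(du,u').
$$
Only derivatives along orbits occur, and on each orbit this is the Courant algebroid of \cite{LBM}. So we obtain a Courant algebroid, denoted by $E(\g,V,\kappa)$. Its {\bf linear model} is $E(\g,V,\kappa_0)$, with the constant level $\kappa_0$.

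\begin{defi}
A {\bf block} over $\C$ is the representation $(a,b)\cdot X=aX-Xb$ of $\fsl_m(\C)\oplus\fsl_m(\C)$ on $\Mat_m(\C)$, $m\geq2$, with a form $k(\tr\oplus-\tr)$, $k\neq0$. A block over $\R$ is an entry of the following table, with $k\neq0$.
$$
\begin{array}{l|l|l|l}
\text{Lie algebra}&\text{representation}&\text{form}&\\ \hline
\fsl_m(\R)\oplus\fsl_m(\R)&\Mat_m(\R)&k(\tr\oplus-\tr)&m\geq2,\ k\in\R\\
\fsl_m(\C)\oplus\fsl_m(\C)&\Mat_m(\C)&\mathrm{Re}\big(k(\tr\oplus-\tr)\big)&m\geq2,\ k\in\C\\
\fsl_m(\HH)\oplus\fsl_m(\HH)&\Mat_m(\HH)&k\,\mathrm{Re}(\tr\oplus-\tr)&m\geq1,\ k\in\R\\
\fsl_m(\C)&\mathrm{Herm}_m(\C)&k\,\mathrm{Im}\,\tr&m\geq2,\ k\in\R
\end{array}
$$
In the last row $a\cdot X=aX+Xa^*$.
\end{defi}

The only block with a compact Lie algebra is $\Mat_1(\HH)=\HH$, that is, $\so(4)$ acting on $\R^4$.

\begin{lem}\label{lem:blocks}
Let $\kappa_0$ be a nondegenerate invariant form on $\g$. It is a constant level on $(\g,V)$ if and only if
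\begin{equation}\label{eq:decomp}
\g=\g_0\oplus\g_1\oplus\cdots\oplus\g_r,\qquad V=V_0\oplus V_1\oplus\cdots\oplus V_r,
\end{equation}
where $\g_0$ acts trivially, $V_0$ is a trivial representation, $\g_j$ acts only on $V_j$, and $(\g_j,V_j,\kappa_0)$ is a block for each $j\geq1$.

In that case, a level on $(\g,V)$ amounts to a nondegenerate invariant form on $\g_0$ and a nonzero coefficient $k_j$ for each block, all depending on $v$ and constant along orbits.
\end{lem}
\pf First let $\K=\C$. Write the inverse of $\kappa_0$ as $\omega=\sum_i\omega_i\in\g\otimes\g$, where $i$ runs over the simple ideals. Condition \eqref{eq:coiso} says that $\omega$ annihilates $S^2V\subset V\otimes V$.

If $V=V'\oplus V''$, then $\omega$ annihilates $V'\otimes V''$. The nonzero operators among the $\omega_i$ on $V'\otimes V''$ are linearly independent. So no simple ideal acts nontrivially on both $V'$ and $V''$. This reduces the problem to an irreducible representation $V=U_1\otimes\cdots\otimes U_p$, where the $i$-th simple ideal acts nontrivially on $U_i$. Put $m_i=\dim U_i$.

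We have $p\geq2$, since for $p=1$ the operator $\omega$ acts on the square of a highest weight vector by the nonzero square length of the weight. Let $P_i$ be the flip on $U_i\otimes U_i$. The space $S^2V$ is the sum of the joint eigenspaces $P_i=\varepsilon_i=\pm1$ with $\prod\varepsilon_i=1$. A sum of operators acting on different tensor factors vanishes only if each is a scalar. Hence $\omega_i$ is a scalar on each of the two eigenspaces of $P_i$. Its partial trace is zero, so
$$
\omega_i=\beta_i(P_i-1/m_i),\qquad\beta_i\neq0 .
$$
The tensor $P_i-1/m_i$ is the inverse of the trace form of $\fsl(U_i)$. Therefore the $i$-th ideal is $\fsl(U_i)$, with the form $\beta_i^{-1}\tr$. The condition becomes
$$
\sum_i\beta_i(\varepsilon_i-1/m_i)=0\qquad\text{whenever }\prod_i\varepsilon_i=1 .
$$
Changing two signs gives $\beta_i+\beta_j=0$ for all $i\neq j$. This forces $p=2$, and then $m_1=m_2$. Conversely, these values solve the equations.

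For $\K=\R$ we complexify. Conjugation permutes the complex blocks. Two blocks that are exchanged give the second row of the table. If a block is preserved and its two simple ideals are exchanged, we get the fourth row. If both ideals are preserved, the conjugation on $U_1\otimes U_2$ is $J_1\otimes J_2$ with $J_i$ antilinear and $J_1^2=J_2^2=\pm1$. This gives the first and third rows.

Finally, for a variable level the simple ideals are orthogonal, and \eqref{eq:coiso} splits into one equation for each block. On a complex block $P_1=P_2$ on symmetric tensors, so the equation is
$$
(\beta_1(v)+\beta_2(v))\,(P_1-1/m)(X\otimes X)=0,
$$
where $X$ is the component of $v$ in the block. The operator $P_1-1/m$ is invertible. So the equation means $\beta_1=-\beta_2$ where $X\neq0$, hence everywhere. \qed

\begin{rmk}
The linear algebra of this lemma is known in another context. Condition \eqref{eq:coiso} makes $\g\oplus V\oplus V^*$ a Lie superalgebra, and the complex block corresponds to $\mathfrak{psl}(m|m)$; see \cite{Kac,ST}. The compact case is the classification of Euclidean $3$-Lie algebras \cite{GG,Na,Pa}.
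\end{rmk}

\section{The normal form of a Courant algebroid}

In this section, we show that the models of Section 4 describe all semisimple singularities, and that their levels cannot be removed.

\begin{thm}\label{thm:courant}
Let $E$ be a Courant algebroid and $x$ a point whose isotropy algebra $\g$ is semisimple. Let $V$ be the normal space at $x$.
\begin{itemize}
\item[\rm(i)] The pair $(\g,V)$ decomposes into blocks as in \eqref{eq:decomp}.
\item[\rm(ii)] In the real analytic and holomorphic settings there is a level $\kappa$ such that, near $x$,
$$
E\cong(T\K^k\oplus T^*\K^k)\times E(\g,V,\kappa).
$$
\item[\rm(iii)] In the smooth setting the same holds if every block is $\HH$. This is automatic if $\g$ is compact.
\end{itemize}
\end{thm}
\pf By Lemma \ref{lem:split} we may assume $\rho_x=0$, so that $E_x=\g$. The quadratic Taylor term of $\rho\rho^*=0$ is \eqref{eq:coiso} for the metric of $\g$. Lemma \ref{lem:blocks} gives (i).

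For (ii) and (iii) it is enough to find a frame $e_a$, $a\in\g$, with $e_a(x)=a$, with $e_a\diamond e_b=e_{[a,b]}$, and with linear anchors. Indeed, put $\kappa(a,b)=S(e_a,e_b)$. By \eqref{eq:sym}, $\rho^*d\kappa(a,b)=0$, so $\kappa$ is constant along orbits. The invariance of $S$ then shows that each $\kappa_v$ is an invariant form, and $\rho\rho^*=0$ is \eqref{eq:coiso}. The bracket is determined by its values on the frame, so $E=E(\g,V,\kappa)$. If $\g$ is admissible, Theorem \ref{thm:levi} provides the frame. This proves (ii), and (iii) for compact $\g$.

In the general case of (iii), apply Theorem \ref{thm:levi} to the compact ideal $\s=\g_1\oplus\cdots\oplus\g_r$. We get sections $e_a$ for $a\in\s$, and an action of $K$ on $E$ by automorphisms. Project the constant sections given by a basis of $\g_0$ to the orthogonal complement of the $e_a$. We obtain a $K$-invariant frame $u_\alpha$ of this complement. Then $e_a\diamond u_\alpha=0$, and $u_\alpha\diamond e_a=0$ by \eqref{eq:sym}. It follows that $u_\alpha\diamond u_\beta$ is invariant and orthogonal to the $e_a$. So
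$$
u_\alpha\diamond u_\beta=\sum_\gamma f_{\alpha\beta}^\gamma u_\gamma,
$$
with invariant functions $f_{\alpha\beta}^\gamma$ whose values at $0$ are the structure constants of $\g_0$.

The vector fields $X_\alpha=\rho(u_\alpha)$ vanish to second order at $0$. Since $\g_0$ is perfect, near $0$ each $X_\gamma$ is a combination of the brackets $[X_\alpha,X_\beta]$ with bounded coefficients. Therefore
$$
\max_\alpha|X_\alpha(v)|\leq C|v|\max_\alpha|X_\alpha(v)|,
$$
and all $X_\alpha$ vanish near $0$.

Now $\rho^*df=0$ for every invariant function $f$. So on invariant combinations of the $u_\alpha$ the bracket is skew-symmetric and linear over invariant functions. Thus the $f_{\alpha\beta}^\gamma(v)$ are the structure constants of a Lie algebra for each $v$. Semisimple Lie algebras are rigid: the $\mathrm{GL}(\g_0)$-orbit of $\g_0$ is open in the variety of Lie brackets \cite{NR}. Composing $v\mapsto f_{\alpha\beta}^\gamma(v)$ with a local section of the orbit map, we get an invariant change of the frame $u_\alpha$ that makes these functions constant. Together with the $e_a$, this is the required frame. \qed

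\begin{cor}
Let $x$ be a point of a smooth Courant algebroid.
\begin{itemize}
\item[\rm(i)] If $\g_x$ is simple and not isomorphic to any $\fsl_m(\C)$, then the anchor has constant rank near $x$.
\item[\rm(ii)] If $\g_x$ is compact semisimple, then near $x$ the leaves are products of an open subset of $\R^k$ with $3$-spheres. The points near $x$ where the anchor has the same rank as at $x$ form a submanifold of codimension divisible by $4$.
\end{itemize}
\end{cor}
\pf In (i) there are no blocks, and in (ii) all blocks are $\HH$. \qed

\medskip
The next theorem shows that the level is an invariant.

\begin{thm}\label{thm:level}
In the smooth setting assume that every block is $\HH$. Let $\Phi:E(\g,V,\kappa)\to E(\g,V,\kappa')$ be an isomorphism of germs at $0$. Let $\varphi$ be its base map and $\theta$ its restriction to the fibre over $0$. Then
$$
\kappa'_{\varphi(v)}(\theta a,\theta b)=\kappa_v(a,b).
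$$
In particular, $E(\g,V,\kappa)$ is isomorphic to its linear model if and only if $\kappa$ is constant.
\end{thm}
\pf Let $e_a$ be the constant frame of $E=E(\g,V,\kappa)$, and put $e'_a=\Phi^{-1}(\theta a)$. Both frames satisfy the relations of $\g$, and they agree at $0$. We must show that $S(e'_a,e'_b)=S(e_a,e_b)$.

\smallskip
\noindent{\it The analytic settings.} It suffices to compare Taylor series. Suppose that the lowest term $u$ of $e'-e$ is homogeneous of degree $d\geq1$. In the linear model it satisfies
\begin{equation}\label{eq:cocycle}
a\diamond u_b+u_a\diamond b=u_{[a,b]}.
\end{equation}
Let $\mathcal P$ be the space of homogeneous polynomials of degree $d$. Modulo $Q\mathcal P$ the bracket in \eqref{eq:cocycle} is skew-symmetric, so $u$ is a Lie algebra $1$-cocycle modulo $Q\mathcal P$. By Whitehead's lemma there is a section $w$ of degree $d$ such that $u'_a=u_a-w\diamond a$ lies in $Q\mathcal P$.

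The map $u'$ also satisfies \eqref{eq:cocycle}. Since $Qf\diamond b=0$, it is equivariant. Hence $u'_a=Qf_a$ for an equivariant map $f:\g\to\mathcal P$. Write $f_a=\kappa_0(w',a)$ with $w'$ an invariant section. Then $u'_a=w'\diamond a$ by \eqref{eq:sym}, and so $u_a=(w+w')\diamond a$.

The formal automorphism $\exp(-(w+w')\diamond\cdot)$ of $E$ moves $e'$ to a frame that agrees with $e$ to higher order. It does not change the functions $S(e'_a,e'_b)$, because they are annihilated by the anchor. Induction on $d$ proves the claim.

\smallskip
\noindent{\it The smooth setting.} Write $V=\HH^r\oplus V_0$, with quaternionic coordinates $q_j$. By density it suffices to prove the claim on each leaf $O\cong(S^3)^r$ near $0$ on which no $q_j$ vanishes. The restriction $E|_O$ is a transitive Courant algebroid.

For $a\in\g_0$, both $e_a$ and $e'_a$ have zero anchor. Each of these two families trivializes the bundle of quadratic Lie algebras $\ker\rho/\rho^*T^*O$. The transition map $O\to\mathrm{Aut}(\g_0)$ is close to the identity, so it equals $\exp(\mathrm{ad}\,w)$ for some $w:O\to\g_0$. It preserves invariant forms, which proves the claim on $\g_0$.

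The section $w$ has zero anchor, so $\exp(w\diamond\cdot)$ is an automorphism of $E|_O$ over the identity of $O$. After applying its inverse to $e'$, we have $e'_a=e_a+\rho^*\alpha_a$ for $a\in\g_0$. By \eqref{eq:forms},
$$
e'_{[a,b]}=e'_a\diamond e'_b=e_a\diamond e_b=e_{[a,b]}\qquad(a,b\in\g_0).
$$
So $e'=e$ on $\g_0$. The orthogonal complement of these sections is an exact Courant algebroid over $O$, and each of the two frames presents it as a transformation Courant algebroid of $\so(4)^r$.

Let $H\in H^3(O)$ be its \v Severa class \cite{Se}, and fix $v\in O$. Let $m_j,m'_j:\mathrm{SU}(2)\to O$ be the orbit maps of $v$ under the left factor of the $j$-th block, for the actions defined by $e$ and $e'$. The \v Severa class of the transformation Courant algebroid over $\mathrm{SU}(2)$ is that of the Cartan $3$-form \cite{LBM}. Therefore, with a universal constant $\nu\neq0$,
$$
\int m_j^*H=\nu\,k_j(v),\qquad\int m_j'^{\,*}H=\nu\,k'_j(v),
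$$
where $k_j$ and $k'_j$ are the coefficients of the two levels. Identify $O$ with a product of unit spheres by the maps $q_j/|q_j|$. The vector fields $\rho(e_a)$ then do not depend on $O$, and $\rho(e'_a)$ tends uniformly to $\rho(e_a)$ as $O$ approaches $0$. By Gronwall's inequality $m_j$ and $m'_j$ are uniformly close, hence homotopic. So $k_j=k'_j$. \qed

\medskip
For example, every smooth function $k$ with $k(0)\neq0$ gives a Courant algebroid of rank $6$ over a neighbourhood of $0$ in $\R^4$, with level $k(|q|^2)$. It is linearizable only if $k$ is constant on an interval $[0,\varepsilon)$. The value $k(|q|^2)$ is, up to the factor $\nu$, the flux of the \v Severa class through the sphere containing $q$.

The hypothesis in Theorem \ref{thm:courant}(iii) cannot be omitted. The following example adapts Weinstein's example for $\fsl_2(\R)$ \cite{We}.

\begin{ex}{\rm
Let $\Theta_0$ describe the linear model of the block $\Mat_2(\R)$. Let $h\in C^2$ generate the dilations of $\Mat_2(\R)$, so that $\{\Theta_0,h\}=0$. For a matrix $X$ put $z=(X_{11}+X_{22})+i(X_{21}-X_{12})$. Then $|z|^2\geq4\det X$. Let $f$ be a smooth function on $\R$ that vanishes on $(-\infty,0]$ and is positive elsewhere. Then
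$$
\alpha=f(\det X)\,\rho^*(d\arg z)\in C^1
$$
is smooth and flat at $0$, and $\{\Theta_0,\alpha\}=\{\alpha,\alpha\}=0$. Since $\{h,\alpha\}$ is a multiple of $\rho^*(d\arg z)$, we also have $\alpha\{h,\alpha\}=0$. Hence $\Theta=\Theta_0+\alpha h$ defines a Courant algebroid with the same $(\g,V)$.

Let $J\in\fsl_2(\R)$ generate the rotations, and let $\Pi$ be the plane spanned by $1$ and $J$. The new anchor of the section $(J,0)$ is tangent to $\Pi$, where it is a rotation plus $\pm f(\det X)$ times the Euler vector field. Its orbits spiral into $0$. So every function annihilated by the anchor is constant on $\Pi$ near $0$. But $E(\g,V,\kappa)$ has such a function with a nonzero invariant Hessian at $0$. This Hessian is a multiple of $\det$ and does not vanish on $\Pi$. Thus $\Theta$ has no normal form $E(\g,V,\kappa)$.}
\end{ex}

\section{The normal form of a $\LWX$ $2$-algebroid}

In this section, we treat degree $3$. Let $V$ be any representation of a Lie algebra $\g$. On $T^*[3](\g[1]\times V)$ take Darboux coordinates $(v^i,\xi^a,\eta_a,p_i)$ of degrees $(0,1,2,3)$, with $\{\eta_a,\xi^b\}=\delta_a^b$. Let $\mu$ be the function of degree $4$, linear in $(\eta,p)$, that encodes the transformation Lie algebroid:
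$$
\{\{\mu,\eta_a\},\eta_b\}=\eta_{[a,b]},\qquad\{\{\mu,\eta_a\},f\}=\rho(a)f,\qquad\{\mu,\mu\}=0 .
$$
It defines the transformation $\LWX$ $2$-algebroid of \cite{LS} for the quadratic Lie $2$-algebra $\g\ltimes\g^*[1]$. For a map $P:V\to S^2\g$ put
$$
\Theta_P=\mu+\half P^{ab}(v)\,\eta_a\eta_b .
$$
The function $\{\Theta_P,\Theta_P\}$ is the sum of a term of type $\xi\eta\eta$ and a term of type $p\eta$. The first vanishes if and only if $P$ is equivariant. The second vanishes if and only if the image of $P(v):\g^*\to\g$ lies in the stabilizer of $v$. If both conditions hold we call $P$ a {\bf stabilizer form}. The corresponding $\LWX$ $2$-algebroid has the anchor and bracket of the transformation $\LWX$ $2$-algebroid, it has $\Omega=0$, and its differential $\partial$ is $P$ up to sign.

\begin{thm}\label{thm:clwx}
Let $x$ be a point of a QP-manifold of degree $3$ whose isotropy algebra $\g$ is admissible, and let $V$ be the normal space at $x$. Near $x$, the QP-manifold is the product of the standard factors of Lemma \ref{lem:split} and
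$$
\big(T^*[3](\g[1]\times V),\ \Theta_P\big),
$$
where $P$ is a stabilizer form with $P(0)=0$.
\end{thm}

By Lemma \ref{lem:split} we assume from now on that $\rho$ and $\partial$ vanish at $x$, so that $E_x=\g$. Theorem \ref{thm:QP} gives functions $e_a\in C^2$ whose images form a frame of $E$. The Hamiltonians $H_a=Qe_a$ generate an action of $\g$ that is linear on the base, and $e$ is equivariant for this action. To use the $e_a$ as momenta, we have to make them commute. Put
$$
\sigma_{ab}=\{e_a,e_b\}\in C^1 .
$$

\begin{lem}\label{lem:exact}
There is an equivariant map $\tau:S^2\g\to C^0$ with $\sigma=Q\tau$.
\end{lem}
\pf The map $\sigma:S^2\g\to C^1$ is equivariant, and $Q\sigma=0$ by \eqref{eq:sym}. For every $\alpha\in C^1$ with $Q\alpha=0$ we have
\begin{equation}\label{eq:cartan}
\{H_a,\alpha\}=Q\{e_a,\alpha\}.
\end{equation}
Write $S^2\g=(S^2\g)^\g\oplus U$, and let $y_i,y^i$ be dual bases of $\g$ for the Killing form. The Casimir operator $\Delta=\sum_iy_iy^i$ is invertible on $U$. For $z\in U$ put
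$$
\tau(z)=\sum_i\{e_{y_i},\sigma(y^i\Delta^{-1}z)\}.
$$
This map is equivariant, and \eqref{eq:cartan} gives $Q\tau(z)=\sigma(z)$.

Now let $z$ be invariant, and put $f_a=\{e_a,\sigma(z)\}$. By \eqref{eq:cartan}, $Qf_a=0$. Hence
$$
f_{[a,b]}=\{H_a,f_b\}=\{e_a,Qf_b\}=0 .
$$
As $\g$ is perfect, all $f_a$ vanish, and so $\sigma(z)=0$. We put $\tau(z)=0$. \qed

\begin{lem}\label{lem:commute}
The functions $e_a$ can be chosen so that $\{e_a,e_b\}=0$.
\end{lem}
\pf Let $\xi^a\in C^1$ be the frame dual to the $e_a$. Let $\lambda=(\lambda_{ab})$ be an equivariant symmetric matrix of functions, and put
$$
\lambda_a=\sum_b\lambda_{ab}\xi^b,\qquad e'_a=e_a+Q\lambda_a .
$$
Then $Qe'_a=H_a$ and $e'$ is equivariant, so $e'_a\diamond e'_b=e'_{[a,b]}$. Since $\partial_x=0$, the images of the $e'_a$ still form a frame of $E$. We have
$$
\{e_a,Q\lambda_b\}=\lambda_{[a,b]}-Q\{e_a,\lambda_b\},\qquad\{Q\lambda_a,Q\lambda_b\}=-Q\{Q\lambda_a,\lambda_b\}.
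$$
The matrix $\pi^{ab}=\{Q\xi^a,\xi^b\}$ is symmetric and equivariant, and it vanishes at $x$. The terms $\lambda_{[a,b]}$ and $\lambda_{[b,a]}$ cancel, and we find
$$
\{e'_a,e'_b\}=Q\big(\tau-2\lambda-\lambda\pi\lambda\big)_{ab}.
$$
The series
$$
\lambda=\sum_{j\geq0}\binom{1/2}{j+1}\,\tau(\pi\tau)^j
$$
converges near $x$. It is symmetric and equivariant, and it solves $2\lambda+\lambda\pi\lambda=\tau$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:clwx}.}\ Choose the $e_a$ as in Lemma \ref{lem:commute}. Put $\eta_a=e_a$, and let $\xi^a$ be the dual frame. These functions are Darboux coordinates on a symplectic factor $T^*[3]\g[1]$. The complementary factor has coordinates of degrees $0$ and $3$ only, so it is $T^*[3]V$. On $V$ we use the coordinates in which the action is linear.

The functions $\{\Theta,\eta_a\}$ and $\{\mu,\eta_a\}$ have degree $3$. They have the same brackets with the $v^i$ and the $\eta_b$, and therefore also with the $\xi^b$. So they are equal. This means that $\Theta-\mu$ does not depend on $\xi$. A function of degree $4$ in $(v,\eta,p)$ is quadratic in $\eta$, so $\Theta=\Theta_P$ for some $P$. The master equation says that $P$ is a stabilizer form, and $P(0)=0$ because $\partial_x=0$. \qed

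\begin{cor}
In Theorem \ref{thm:clwx}, suppose that the generic point of $V$ has zero stabilizer in $\g$. Then $P=0$. Up to the standard factors, the QP-structure is linear near $x$ and is that of a transformation $\LWX$ $2$-algebroid.
\end{cor}

\begin{rmk}
Without this hypothesis $P$ cannot be removed in general, because the rank of $\partial$ is an invariant. For $\g=\so(3)$ and $V=\g$, the stabilizer form $P(v)=v\otimes v$ has zero linear part, but $\partial$ has rank one away from $0$. So this $\LWX$ $2$-algebroid is not linearizable.
\end{rmk}

\end{document}
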